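\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xcolor}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\OPTW}{\textrm{OPT-W}}

\title{Vanishing Approximation Ratios of Dominant-Strategy Mechanisms in Multi-Item Trades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bilateral trade, a fixed price obtains a constant fraction of the optimal welfare in dominant strategies. Constant guarantees are also known for markets where every seller owns one item, and for markets where all valuations are additive. We prove that they do not extend to a seller with many items who faces submodular buyers. There is a market with $m$ items, one additive seller and i.i.d.\ submodular buyers in which every deterministic or universally truthful mechanism that is ex-post individually rational and never runs a deficit obtains only an $O((\log\log m/\log m)^{1/3})$ fraction of the optimal welfare. Together with the mechanism of Blumrosen and Dobzinski, this shows that the worst-case ratio is $(\log m)^{-\Theta(1)}$, whereas Bayesian incentive-compatible mechanisms achieve a constant. The bound holds even when each buyer is additive with probability arbitrarily close to one. For a single buyer, the same argument gives a polynomially small bound on the gain from trade, in an instance where item prices would otherwise be almost efficient.
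\end{abstract}

\section{Introduction}

We consider a seller who owns $m$ indivisible items, and buyers who want to purchase them. All valuations are private and are drawn independently from public distributions. The designer wants to maximize the \emph{social welfare}, the total value that the agents have for the items they end up with. The mechanism must be dominant-strategy incentive-compatible (DSIC) and individually rational (IR), and it may not run a deficit.

For one item and one buyer, this problem is now well understood. The first-best welfare is out of reach~\cite{MS83}, and the strongly budget-balanced DSIC mechanisms are essentially fixed prices~\cite{HR87}. Liu, Ren and Wang~\cite{LRW23} showed that the approximation ratio of the best fixed price lies in $[0.71,0.7381]$, and its exact value is $0.738024\ldots$~\cite{LSD+26}. So in the simplest market, dominant strategies cost only a constant factor.

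Is this a general fact about markets without complementarities? The natural attempt is to post a price on each item. This works if each seller has one item, or if all valuations are additive~\cite{CGK+17,BK21}. It breaks down when a seller owns several items that a buyer regards as substitutes, since she may withhold one item in order to sell another. The alternative is to buy her whole endowment at once, which yields a ratio of $\Omega(1/\log m)$~\cite{BD14}. For additive sellers and fractionally subadditive (XOS) buyers, Colini-Baldeschi et al.~\cite{CGK+17} obtained a constant ratio under Bayesian incentive compatibility (BIC), leaving open whether dominant strategies allow the same.

We give a negative answer for deterministic mechanisms and for all distributions over them. This class contains the randomized fixed-price mechanisms of~\cite{LRW23} and the dominant-strategy mechanisms just mentioned.

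\subsection{Related Work}

For a single item, Blumrosen and Dobzinski~\cite{BD21} proved that a fixed price obtains $1-1/e$ of the optimal welfare. Cai and Wu~\cite{CW23} narrowed the ratio to $[0.72,0.7381]$, independently of~\cite{LRW23}, and Lin et al.~\cite{LSD+26} determined it. BIC mechanisms do better by a constant factor~\cite{DS26,LQW26}.

For many items, the closest works are~\cite{BD14} and~\cite{CGK+17}. The mechanism of Blumrosen and Dobzinski~\cite{BD14} is DSIC and ex-post IR, and has no deficit. For subadditive valuations, its loss is logarithmic in the size of the largest endowment. Colini-Baldeschi et al.~\cite{CGK+17} gave three mechanisms with ratio $1/6$: a DSIC one for XOS buyers and single-item sellers, a DSIC one for additive buyers and sellers, and a BIC one for XOS buyers and additive sellers. Braun and Kesselheim~\cite{BK21} improved the first two ratios to $1/2$. D\"utting et al.~\cite{DFL+21} handled subadditive buyers with one sample from each single-item seller.

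Another objective is the \emph{gain from trade} (GFT). BIC mechanisms obtain a constant fraction of the optimal GFT in bilateral trade~\cite{DMSW22}. The tight fraction is $1/2$~\cite{LQRW26}, and it extends to multidimensional markets with additive values and costs~\cite{BCW+26}.

Earlier limits on DSIC trade of several items concern a single buyer. Segal-Halevi and Hassidim~\cite{SH17} bounded the GFT of truthful mechanisms when prices are fixed exogenously. Gerstgrasser et al.~\cite{GGK+19} characterized strongly budget-balanced mechanisms for identical units. Our proof uses no characterization. It allows arbitrary payments, discarded items, and subsidies from some buyers to others.

Two of our tools are classical. We sum the seller's incentive constraints along a sequence of types, as in Rochet~\cite{Roc87}. We also use buyers whose values are large in total but who cannot be made to pay much, as in the public-goods impossibility of Mailath and Postlewaite~\cite{MP90}; the payment bound is Myerson's~\cite{Mye81}.

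\subsection{Our Results}

Our results hold for every distribution over deterministic mechanisms that are DSIC, ex-post IR and free of deficits. Table~\ref{tab:summary} compares the main one with known bounds.
\begin{enumerate}
\item With one additive seller and i.i.d.\ submodular buyers, no such mechanism guarantees more than an $O((\log\log m/\log m)^{1/3})$ fraction of the optimal welfare (Theorem~\ref{thm:main}). Hence the logarithmic loss of~\cite{BD14} cannot be replaced by a constant, and the BIC guarantee of~\cite{CGK+17} cannot be matched in this class. The distributions have finite supports, and the constraints are imposed only on these supports. Each buyer is additive with probability $1-\epsilon$, for arbitrarily small $\epsilon>0$. At $\epsilon=0$, the ratio $1/2$ is achievable~\cite{BK21}.

\item With a single buyer the discontinuity is sharper. We give an instance where, at $\epsilon=0$, posting one price on every item obtains a $1-o(1)$ fraction of the optimal GFT. For small $\epsilon>0$, every such mechanism obtains an $O(m^{-1/12})$ fraction (Theorem~\ref{thm:gft}).
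\end{enumerate}

\begin{table}[!htbp]\centering\small
\begin{tabular}{|c|c|c|c|}\hline
{\bf Sellers} & {\bf Buyers} & {\bf Mechanisms} & {\bf Approximation}\\ \hline
One item in total & One buyer & Fixed price & $0.738024\ldots$~\cite{LSD+26}\\ \hline
One item each & XOS & DSIC & $\ge 1/2$~\cite{BK21}\\ \hline
Additive & Additive & DSIC & $\ge 1/2$~\cite{BK21}\\ \hline
Additive & Submodular or XOS & BIC & $\ge 1/6$~\cite{CGK+17}\\ \hline
Additive & Submodular or XOS & DSIC & $\Omega(1/\log m)$~\cite{BD14}\\
& & & \textcolor{magenta}{$O((\log\log m/\log m)^{1/3})$}\\ \hline
\end{tabular}
\caption{Worst-case welfare ratios. DSIC means deterministic or universally truthful. The new bound is in \textcolor{magenta}{magenta}.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

Let $M$ be a set of $m$ items. We write $[T]=\{1,\dots,T\}$, and $a(X)=\sum_{e\in X}a_e$ for $a\in\mathbb{R}^M$ and $X\subseteq M$. The seller owns $M$. Her type is a cost vector $c\in\mathbb{R}_+^M$, and she values a set $X$ at $c(X)$. The type of buyer $i\in[n]$ is a monotone function $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. The types are independent, with $c\sim F_S$ and $v_i\sim F_B$. Both distributions have finite supports, and reports range over these supports. The support of $F_B$ will always contain the zero valuation $\mathbf{0}$.

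A deterministic mechanism maps each profile $(v,c)$ to a set $Y$ that the seller gives up, disjoint bundles $X_1,\dots,X_n\subseteq Y$, payments $\pi_1,\dots,\pi_n$ by the buyers, and a payment $\pi_S$ to the seller. Payments may be negative. Items of $Y$ that go to no buyer are discarded. The utilities are $v_i(X_i)-\pi_i$ and $\pi_S-c(Y)$. We call the mechanism \emph{admissible} if, at every profile,
\begin{itemize}
\item no agent can raise their utility by changing their own report;
\item every truthful agent has non-negative utility;
\item there is no deficit, that is, $\pi_S\le\sum_i\pi_i$.
\end{itemize}
A randomized mechanism is admissible if it is a distribution over admissible deterministic ones. We fix the distributions before the mechanism, so it suffices to prove our bounds for deterministic mechanisms.

The welfare of a mechanism is $\W=\E[\sum_i v_i(X_i)+c(M\setminus Y)]$, and $\OPTW$ is the expected welfare of an optimal allocation. Subtracting $\E[c(M)]$ from these gives the GFT of the mechanism and the optimal GFT.

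Since payments may be negative, we work with the \emph{net payment}
\[
\hat\pi_i(v_i,v_{-i},c):=\pi_i(v_i,v_{-i},c)-\pi_i(\mathbf{0},v_{-i},c).
\]
The subtracted term does not depend on $v_i$. Hence the incentive constraints of buyer $i$ also hold with $\hat\pi_i$ in place of $\pi_i$.

\begin{proposition}\label{prop:net}
In an admissible deterministic mechanism, $\max\{0,\pi_i\}\le\hat\pi_i\le v_i(X_i)$ at every profile.
\end{proposition}

\begin{proof}
Type $\mathbf{0}$ does not gain by reporting $v_i$, so $\hat\pi_i\ge0$. Type $\mathbf{0}$ has non-negative utility, so its payment is at most $0$ and $\pi_i\le\hat\pi_i$. Type $v_i$ does not gain by reporting $\mathbf{0}$, so $v_i(X_i)-\hat\pi_i\ge0$.
\end{proof}

\section{Welfare Approximation with Many Buyers}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every sufficiently large $m$ and every $\epsilon>0$, there is a market with $m$ items, one additive seller and at most $m^{1/3}$ i.i.d.\ submodular buyers, each additive with probability at least $1-\epsilon$, in which every admissible mechanism satisfies
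\[
\frac{\W}{\OPTW}=O\left(\left(\frac{\log\log m}{\log m}\right)^{1/3}\right).
\]
The hidden constant is absolute.
\end{theorem}

A mechanism with good welfare must often let a buyer purchase much of a small random bundle at a low price. In Section~\ref{sec:rent} we show that a rare type of buyer can exploit such offers. He pays little, but his presence forces a large payment to the seller, which the other buyers must cover. Section~\ref{sec:seller} constructs the distribution of the seller, and Section~\ref{sec:service} uses it to bound how well any buyer can be served. In Section~\ref{sec:bound} we choose buyers who are unable to cover the payment.

\subsection{The Rent of the Seller}
\label{sec:rent}

A \emph{chain} is a sequence $c^0\le c^1\le\dots\le c^T$ of non-negative integer cost vectors, where the inequalities hold item by item. We call the index of $c^t$ its \emph{time}, and write $\Delta^t:=c^t-c^{t-1}$. Given a chain, an integer $\beta\in[m]$ and a time $k\in[T]$, we define the \emph{chain valuation}
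\begin{equation}\label{eq:chain}
v^k(X):=\sum_{l=k+1}^{T}V^{l}\cdot\min\{\beta,\Delta^l(X)\},\qquad\text{where } V:=10m.
\end{equation}
Here $V^l$ is the $l$-th power of $V$. Each term is a concave increasing function of a non-negative additive function, so $v^k$ is monotone and submodular. This buyer has one need for each later time $l$. He meets it with items whose cost rises at time $l$, and later needs have priority over earlier ones.

Fix an admissible deterministic mechanism, a buyer $i$, reports $v_{-i}$ of the other buyers, and a number $P\in[0,4m]$. Assume that $c^1,\dots,c^T$ and $v^1,\dots,v^T$ are allowed reports. We call a time $t\in[T]$ \emph{open} if, when the others report $(v_{-i},c^t)$, some report of buyer $i$ gives him a bundle $X$ with
\[
\Delta^l(X)\ge\beta\quad\text{for all } l=t,\dots,T,
\]
at a net payment of at most $P$.

\begin{theorem}\label{thm:rent}
If time $k$ is open, then
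\[
P+\sum_{j\ne i}\hat\pi_j(v^k,v_{-i},c^k)\ \ge\ \beta\cdot\bigl|\{t>k: t\text{ is open}\}\bigr|.
\]
\end{theorem}

The idea is that at time $k$ the buyer meets all his needs with one cheap bundle. At each later open time, he insists on items whose cost has just risen. The seller could claim any of these later types, so she must already be paid for all the increases at time $k$.

\begin{proof}
Let buyer $i$ report $v^k$ throughout. For $t=k,\dots,T$, let $X^t$ be his bundle at the profile $(v^k,v_{-i},c^t)$. Let $Y^t\supseteq X^t$ be the set that the seller gives up there, and let $U_t$ be her utility.

First, we bound the payment of buyer $i$ at time $k$. As $k$ is open, he can obtain a bundle of value $v^k(M)$ at a net payment of at most $P$. No bundle is worth more to him, so his truthful net payment is at most $P$. By Proposition~\ref{prop:net},
\begin{equation}\label{eq:buyerpay}
\pi_i(v^k,v_{-i},c^k)\le P.
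\end{equation}

Next, we show that $\Delta^t(X^t)\ge\beta$ for every open $t>k$. At time $t$, buyer $i$ can obtain a value of at least $\beta\sum_{l=t}^TV^l$ at a net payment of at most $P$. His truthful net payment is non-negative, so
\[
v^k(X^t)\ge\beta\sum_{l=t}^TV^l-P.
\]
Suppose that $\Delta^t(X^t)<\beta$. Both sides are integers, so~\eqref{eq:chain} gives
\[
v^k(X^t)\le\beta\sum_{l=t}^TV^l-V^t+\beta\sum_{l=1}^{t-1}V^l.
\]
These two inequalities contradict each other, because
\[
P+\beta\sum_{l=1}^{t-1}V^l\le 4m+\frac{mV^t}{V-1}\le\frac25V^t+\frac19V^t<V^t.
\]

Finally, we turn to the seller. For $t>k$, type $c^{t-1}$ does not gain by reporting $c^t$. Hence
\[
U_{t-1}\ge U_t+\Delta^t(Y^t)\ge U_t+\Delta^t(X^t).
\]
All the terms $\Delta^t(X^t)$ are non-negative, and $U_T\ge0$. Summing over $t$ and using $c^k(Y^k)\ge0$, we get
\[
\pi_S(v^k,v_{-i},c^k)\ge U_k\ge\beta\cdot\bigl|\{t>k:t\text{ is open}\}\bigr|.
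\]
There is no deficit at this profile. The claim now follows from~\eqref{eq:buyerpay} and $\pi_j\le\hat\pi_j$.
\end{proof}

\subsection{The Distribution of the Seller}
\label{sec:seller}

We need a random chain with two features. Its total increase should be of order $m$. At the same time, the items needed to open any given time should fit into a small bundle that looks uniformly random to the mechanism.

Let $T\ge4$ be even and let $J\ge1$ be an integer. Set
\[
m:=T^3,\qquad p:=2/T.
\]
Independently for each item $e$, draw three independent random variables.
\begin{itemize}
\item The base cost $y_e$ equals $j\in\{0,\dots,J-1\}$ with probability $2^j/(2^J-1)$.
\item The step time $u_e$ equals $0$ with probability $1/2$, and each $t\in[T]$ with probability $1/(2T)$.
\item The jump time $w_e$ equals each $t\in[T]$ with probability $1/(2T^2)$, and is $\infty$ otherwise.
\end{itemize}
For $t=0,\dots,T$, define
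\[
c^t_e:=\begin{cases}y_e+\mathbf{1}_{u_e\le t},& w_e>t,\\ J+T,& w_e\le t.\end{cases}
\]
This is a chain. The distribution $F_S$ is that of $c^\tau$, where $\tau$ is uniform on $[T]$ and independent of the chain. An item ever jumps with probability $1/(2T)$, so
\begin{equation}\label{eq:cost}
\E[c(M)]\le m(J+1).
\end{equation}
We call an item \emph{regular} under $c$ if $1\le c_e\le J$. An irregular item has base cost $0$ or has jumped, so
\begin{equation}\label{eq:irregular}
\Pr[e\text{ is irregular}]\le2^{1-J}+\frac1{2T}.
\end{equation}

For $t\in[T]$, let
\[
B_t:=\{e:u_e=t,\ w_e>t\},\qquad Z_t:=\{e:w_e=t\}.
\]
Then $\Delta^t_e=1$ on $B_t$, and $\Delta^t_e\ge T$ on $Z_t$. Thus the need for time $t$ can be met by many items of $B_t$, or by $T$ times fewer items of $Z_t$. This is why all future needs fit into one small bundle.

A \emph{$p$-random set} contains each item independently with probability $p$.

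\begin{proposition}\label{prop:hidden}
For each $t\in[T]$, there is a random set $S_t$, obtained from the chain using additional independent coins, with the following properties.
\begin{itemize}
\item[(a)] $S_t$ is $p$-random and independent of $c^t$.
\item[(b)] Conditioned on $(c^t,S_t)$, the triples $(y_e,u_e,w_e)$ are independent across items. Every item of $S_t$ that is regular under $c^t$ lies in $B_t$ with conditional probability at least $1/6$. For each $l>t$, it lies in $Z_l$ with conditional probability at least $1/(4T)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $1\le j\le J$. The event $c^t_e=j$ means that $w_e>t$, and that either $y_e=j-1$ and $u_e\le t$, or $y_e=j$ and $u_e>t$. Put $\lambda:=\Pr[y_e=j]/\Pr[y_e=j-1]$, which is $2$ for $j<J$ and $0$ for $j=J$. Since $\Pr[u_e\le t]\ge1/2$, we have
\begin{equation}\label{eq:postB}
\Pr[e\in B_t\mid c^t_e=j]=\frac{1/(2T)}{\Pr[u_e\le t]+\lambda\Pr[u_e>t]}\in\left[\frac1{3T},\frac1T\right].
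\end{equation}
An irregular item is never in $B_t$. Similarly, for $0\le j\le J$ and $l>t$,
\begin{equation}\label{eq:postZ}
\Pr[e\in Z_l\mid c^t_e=j]=\frac{1/(2T^2)}{1-t/(2T^2)}\in\left[\frac1{2T^2},\frac1{T^2}\right].
\end{equation}
An item that has already jumped is in no $Z_l$ with $l>t$.

Let $D_t:=B_t\cup Z_{t+1}\cup\dots\cup Z_T$ and $f_e:=\Pr[e\in D_t\mid c^t_e]$. The upper bounds above give $f_e\le2/T=p$. We form $S_t$ by taking $D_t$ and adding each other item $e$ independently with probability $(p-f_e)/(1-f_e)$. Given $c^t$, each item then lies in $S_t$ independently with probability $p$. This proves (a).

The pair $(c^t_e,\mathbf{1}_{e\in S_t})$ depends only on the triple and the coin of item $e$. So conditioning on $(c^t,S_t)$ keeps the items independent. Since $B_t$ and $Z_l$ are contained in $S_t$, conditioning further on $e\in S_t$ divides the probabilities in~\eqref{eq:postB} and~\eqref{eq:postZ} by $p$. This proves (b).
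\end{proof}

\subsection{The Bound on the Service Rate}
\label{sec:service}

For $S\subseteq M$ and $x>0$, let $a_{S,x}(X):=x\,|X\cap S|$. This valuation is additive. Let $\mathcal{V}$ be the finite set of all chain valuations~\eqref{eq:chain}, taken over all $\beta\in[m]$, all $k\in[T]$ and all chains that can occur in Section~\ref{sec:seller}.

Fix $x\in(0,T]$ and an admissible deterministic mechanism. Fix a buyer $i$ whose allowed reports include $\mathcal{V}$ and $a_{S,x}$ for every $S$. Let $v_{-i}$ be a random profile of the other buyers, let $c\sim F_S$, and let $S$ be $p$-random, all three independent. The \emph{service rate} of buyer $i$ is
\[
\sigma_i:=\frac{\E\bigl|S\cap X_i(a_{S,x},v_{-i},c)\bigr|}{pm}.
\]

\begin{theorem}\label{thm:service}
Suppose that $\E_{v_{-i}}\bigl[\sum_{j\ne i}\hat\pi_j(v_i,v_{-i},c)\bigr]\le R$ for every fixed pair of reports $v_i$ and $c$. If $T$ exceeds an absolute constant, then
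\[
\sigma_i\le2^{1-J}+2T^{-1/3}+14\sqrt{\frac{4xT^2+R}{m}}.
\]
\end{theorem}

The idea is that a high service rate makes many times open. We then apply Theorem~\ref{thm:rent} at every starting time and average.

\begin{proof}
Let $A(c,S,v_{-i})$ be the number of regular items in $S\cap X_i(a_{S,x},v_{-i},c)$. Define
\[
\alpha:=\min\{1,A/(pm)\},\qquad\mu:=\E[\alpha].
\]
The quantity $\min\{pm,A\}$ is at least $|S\cap X_i|$, minus the number of irregular items in $S$, minus $(|S|-pm)^+$. We have $pm=2T^2$ and $\E[(|S|-pm)^+]\le\sqrt{pm}$. So~\eqref{eq:irregular} gives
\[
\mu\ge\sigma_i-2^{1-J}-\frac1{2T}-\frac1{\sqrt2\,T}\ge\sigma_i-2^{1-J}-T^{-1/3}.
\]
If $\mu<T^{-1/3}$, we are done. Assume that $\mu\ge T^{-1/3}$, and put $P:=4xT^2\le4m$. Since $\sqrt{192}<14$, it suffices to prove that
\begin{equation}\label{eq:goal}
P+R\ge\mu^2m/192.
\end{equation}

First, we choose a threshold. We have $\mu=\int_0^1\Pr[\alpha\ge\phi]\,\mathrm{d}\phi$ and $\int_0^1\frac{\mathrm{d}\phi}{2\sqrt\phi}=1$. Hence there is $\phi\in(0,1]$ for which $q:=\Pr[\alpha\ge\phi]$ is at least $\mu/(2\sqrt\phi)$. It follows that
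\begin{equation}\label{eq:phiq}
\phi q^2\ge\mu^2/4,\qquad\phi\ge T^{-2/3}/4,\qquad q\ge T^{-1/3}/2.
\end{equation}
Set $\beta:=\lceil\phi T^2/6\rceil\in[m]$. Draw the chain independently of $v_{-i}$, and let $N$ be the number of open times for these values of $\beta$ and $P$.

Next, we bound $\E[N]$ from below. Fix $t\in[T]$, and take the set $S_t$ of Proposition~\ref{prop:hidden}. Let $\mathcal{E}_t$ be the event that $A(c^t,S_t,v_{-i})\ge\phi pm$. By part (a), the average of $\Pr[\mathcal{E}_t]$ over $t\in[T]$ equals $q$.

Condition on a value of $(c^t,S_t,v_{-i})$ in $\mathcal{E}_t$. This fixes the bundle $X:=X_i(a_{S_t,x},v_{-i},c^t)$, and $X\cap S_t$ contains at least $2\phi T^2$ regular items. By part (b), $|X\cap B_t|$ is a sum of independent indicators with mean at least $\phi T^2/3$. Likewise, $|X\cap Z_l|$ is such a sum with mean at least $\phi T/2$ for each $l>t$. By the Chernoff bound and a union bound, except with probability $Te^{-\phi T/16}$ we have
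\[
|X\cap B_t|\ge\phi T^2/6\qquad\text{and}\qquad|X\cap Z_l|\ge\phi T/4\quad\text{for all }l>t.
\]
In that case $\Delta^l(X)\ge\phi T^2/6$ for all $l\ge t$, and so $\Delta^l(X)\ge\beta$ by integrality.

By Proposition~\ref{prop:net}, the net payment for $X$ is at most $x|S_t|$. This is at most $P$ unless $|S_t|>2pm$, an event of unconditional probability at most $e^{-pm/3}$. Therefore
\[
\Pr[t\text{ is open}]\ge\Pr[\mathcal{E}_t]-Te^{-\phi T/16}-e^{-2T^2/3}.
\]
We sum over $t$ and use~\eqref{eq:phiq}. For large $T$, this gives
\begin{equation}\label{eq:N}
\E[N]\ge Tq-1\ge Tq/2+1.
\end{equation}

Finally, we apply Theorem~\ref{thm:rent}. Let $R_k:=\sum_{j\ne i}\hat\pi_j(v^k,v_{-i},c^k)$, which is non-negative. Summing the theorem over all open times $k$ counts each pair of open times once, so
\[
\beta\cdot\frac{N(N-1)}2\le\sum_{k=1}^T(P+R_k).
\]
The number $\beta$ is a constant, and the pair $(v^k,c^k)$ is a function of the chain. Hence $(v^k,c^k)$ is independent of $v_{-i}$, and $\E[R_k]\le R$. By Jensen's inequality and~\eqref{eq:N}, $\E[N(N-1)/2]\ge T^2q^2/8$. We conclude that
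\[
P+R\ge\frac{\beta Tq^2}8\ge\frac{\phi q^2T^3}{48}\ge\frac{\mu^2m}{192},
\]
which is~\eqref{eq:goal}.
\end{proof}

\subsection{The Distribution of the Buyers}
\label{sec:bound}

It remains to choose buyers whose total value is much larger than the revenue they can provide. For large even $T$, set
\[
n:=T/2,\qquad K:=\lfloor\log_2T\rfloor-2,\qquad J:=\lceil\log_2K\rceil,\qquad r:=(J/K)^{2/3}\le1.
\]
Note that $np=1$. Let $x_k:=r2^k$ for $k=0,\dots,K$, and let $x_{-1}:=0$. Under the distribution $F_B^0$, a buyer has the valuation $a_{S,\xi}$. Here $S$ is $p$-random, and $\xi\in\{x_0,\dots,x_K\}$ is independent of $S$ with
\[
\Pr[\xi\ge x_k]=2^{-k}.
\]
Thus $\E[\xi]=r(1+K/2)$. Let $F_B^\epsilon$ be the mixture that follows $F_B^0$ with probability $1-\epsilon$, and is uniform on $\mathcal{V}$ otherwise.

We consider mechanisms that are admissible on the support of $F_B^\epsilon$, which is the same for all $\epsilon\in(0,1)$. We first evaluate them under $F_B^0$.

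\begin{proposition}\label{prop:buyers}
Suppose that the buyers are drawn from $F_B^0$. Then $\OPTW\ge m\,\E[\xi]/2$. Moreover, fix an admissible deterministic mechanism, a buyer $j$, his set $S$, and arbitrary reports of all other agents. Then:
\begin{itemize}
\item[(a)] the number of items of $S$ that buyer $j$ receives is non-decreasing in $\xi$;
\item[(b)] his expected net payment, over $\xi$, is at most $r|S|$.
\end{itemize}
\end{proposition}

\begin{proof}
Give each item to a buyer who values it most. That value is at least $x_k$ with probability
\[
1-(1-p2^{-k})^n\ge1-\exp(-2^{-k})\ge2^{-k}/2.
\]
So its expectation is at least $\E[\xi]/2$, which proves the bound on $\OPTW$.

For $k=-1,\dots,K$, let $h_k$ be the number of items of $S$ that buyer $j$ receives when his value per item is $x_k$, and let $\hat\pi^{(k)}$ be his net payment. The case $k=-1$ is the zero valuation, so $\hat\pi^{(-1)}=0$. The incentive constraints between $x_{k-1}$ and $x_k$ give
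\[
x_{k-1}(h_k-h_{k-1})\le\hat\pi^{(k)}-\hat\pi^{(k-1)}\le x_k(h_k-h_{k-1}).
\]
Hence $h_k\ge h_{k-1}$, which is (a). For (b), the expected net payment is
\[
\sum_{k=0}^K2^{-k}\bigl(\hat\pi^{(k)}-\hat\pi^{(k-1)}\bigr)\le r\sum_{k=0}^K(h_k-h_{k-1})\le r|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m=T^3$ for an even $T$. Otherwise, take the largest such cube below $m$ and add items that are worthless to everyone.

Fix an admissible deterministic mechanism, and let the buyers be drawn from $F_B^0$. By Proposition~\ref{prop:buyers}(b), the hypothesis of Theorem~\ref{thm:service} holds for every buyer $i$ with $R=n\cdot r\cdot pm=rm$. We apply that theorem with $x=x_K\le rT/4$, so that $4xT^2\le rm$. As $2^{1-J}\le2/K$ and $14\sqrt2<20$, we get
\[
\sigma_i\le\sigma:=\frac2K+2T^{-1/3}+20\sqrt r\qquad\text{for every }i.
\]

By Proposition~\ref{prop:buyers}(a), buyer $i$ receives no more items of his set than he would with the value $x_K$. The latter number is independent of his actual value $\xi$, and its mean is $\sigma_ipm$. So his expected value is at most $\E[\xi]\,\sigma pm$. Summing over the $n=1/p$ buyers and adding~\eqref{eq:cost}, we obtain
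\[
\W\le m(J+1)+\sigma m\,\E[\xi].
\]
We also have $\OPTW\ge m\,\E[\xi]/2\ge mrK/4$. Therefore, for large $T$,
\[
\frac{\W}{\OPTW}\le\frac{4(J+1)}{rK}+2\sigma\le48\left(\frac JK\right)^{1/3}+\frac4K+4T^{-1/3}\le49\left(\frac JK\right)^{1/3}.
\]

Now let the buyers be drawn from $F_B^\epsilon$. Let $\Lambda$ be the largest welfare of any allocation at any profile in the finite support. Passing from $F_B^0$ to $F_B^\epsilon$ raises the welfare of the mechanism by at most $n\epsilon\Lambda$. It leaves the optimal welfare at least $(1-\epsilon)^n$ times as large as before. So for all sufficiently small $\epsilon>0$, every admissible mechanism has ratio at most $50(J/K)^{1/3}$. Since $K=\Theta(\log m)$ and $J=\Theta(\log\log m)$, the theorem follows.
\end{proof}

\begin{remark}
The proof tolerates a subsidy. If the mechanism may run a deficit of up to $rm$ at every profile, then $rm$ is added to the left side of Theorem~\ref{thm:rent}, and hence to $R$. Only the constant in Theorem~\ref{thm:main} changes.
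\end{remark}

\section{Gain from Trade with One Buyer}

We now return to bilateral trade. With one buyer, a fixed price for the whole set $M$ obtains a constant fraction of the optimal welfare, so we consider the GFT. For a single item, fixed prices are almost efficient whenever some price separates nearly all costs from much larger values. With many items, such a separation is no longer enough.

\begin{theorem}\label{thm:gft}
For every sufficiently large $m$, there are a distribution $F_S$ of additive sellers, a distribution $F_B^0$ of additive buyers and a finite set $\mathcal{V}$ of submodular valuations such that the following hold.
\begin{itemize}
\item[(a)] If the buyer is drawn from $F_B^0$, posting the same price on each item separately is admissible and obtains a $1-o(1)$ fraction of the optimal GFT.
\item[(b)] If, with a sufficiently small probability $\epsilon>0$, the buyer is instead uniform on $\mathcal{V}$, then every admissible mechanism obtains an $O(m^{-1/12})$ fraction of the optimal GFT.
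\end{itemize}
\end{theorem}

The idea is that no other buyer is present to cover the rent of the seller.

\begin{proof}
Again assume that $m=T^3$ with $T$ even. Take $F_S$ and $\mathcal{V}$ from Sections~\ref{sec:seller} and~\ref{sec:service}, with $J:=\lceil\log_2T\rceil$. Under $F_B^0$, the buyer has the valuation $a_{S,x}$, where $S$ is $p$-random and $x:=\sqrt T$.

For (a), post the price $J$ on each item, and trade the item if both agents accept. Both agents are additive, so this mechanism is admissible. It trades every item of $S$ that has not jumped. Its GFT is therefore at least
\[
(x-J)\left(1-\frac1{2T}\right)pm=(1-o(1))\,xpm,
\]
while the optimal GFT is at most $xpm$.

For (b), fix a deterministic mechanism that is admissible on the enlarged support. Theorem~\ref{thm:service} applies with $R=0$ and gives
\[
\sigma_1\le\frac2T+2T^{-1/3}+28T^{-1/4}=O(m^{-1/12}).
\]
Under $F_B^0$, the GFT of the mechanism is at most the expected value of the buyer, which is $\sigma_1xpm$. By (a), the optimal GFT is $(1-o(1))\,xpm$. Mixing in $\mathcal{V}$ raises the former by at most $\epsilon\Lambda$, where $\Lambda$ is the largest value of any buyer type in the support. It leaves the latter at least $1-\epsilon$ times as large. The claim follows for small $\epsilon$.
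\end{proof}

\section{Conclusion and Discussion}

The constant welfare guarantee of fixed prices has no counterpart, among deterministic or universally truthful mechanisms, for a multi-item seller and submodular buyers. The worst-case ratio is $(\log m)^{-\Theta(1)}$. The obstruction is a buyer who is satisfied by a cheap bundle, but whose fallback choices give the seller a large information rent.

Our bounds do not cover mechanisms that satisfy the three constraints only in expectation over their own coins. The proof uses determinism in~\eqref{eq:buyerpay}, where the cheap bundle gives the buyer everything he wants. If that bundle were delivered with probability $1/2$, the remaining probability could be sold to him at a high price.

Three questions remain for admissible mechanisms. First, we have not determined the exponent of $\log m$, which lies between $1/3$ and $1$. Second, our chain valuations are sums of budget-additive functions, and they use the fact that one item can replace many. Is a constant ratio possible for unit-demand or gross-substitutes buyers? Third, these valuations take exponentially large values. It would be interesting to know whether the impossibility persists for submodular valuations whose values are polynomially bounded.

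\begin{thebibliography}{LQRW26}

\bibitem[BCW+26]{BCW+26}
D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu.
Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.

\bibitem[BD14]{BD14}
L.~Blumrosen and S.~Dobzinski.
Reallocation mechanisms. In \emph{EC}, 2014.

\bibitem[BD21]{BD21}
L.~Blumrosen and S.~Dobzinski.
(Almost) efficient mechanisms for bilateral trading. \emph{Games and Economic Behavior}, 130:369--383, 2021.

\bibitem[BK21]{BK21}
A.~Braun and T.~Kesselheim.
Truthful mechanisms for two-sided markets via prophet inequalities. In \emph{EC}, 2021. arXiv:2105.15032.

\bibitem[CGK+17]{CGK+17}
R.~Colini-Baldeschi, P.~Goldberg, B.~de~Keijzer, S.~Leonardi, T.~Roughgarden, and S.~Turchetta.
Approximately efficient two-sided combinatorial auctions. In \emph{EC}, 2017. arXiv:1611.05342.

\bibitem[CW23]{CW23}
Y.~Cai and J.~Wu.
On the optimal fixed-price mechanism in bilateral trade. In \emph{STOC}, 2023.

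\bibitem[DFL+21]{DFL+21}
P.~D\"utting, F.~Fusco, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser.
Efficient two-sided markets with limited information. In \emph{STOC}, 2021.

\bibitem[DMSW22]{DMSW22}
Y.~Deng, J.~Mao, B.~Sivan, and K.~Wang.
Approximately efficient bilateral trade. In \emph{STOC}, 2022.

\bibitem[DS26]{DS26}
S.~Dobzinski and A.~Shaulker.
Welfare maximization in bilateral trade: Improved approximation guarantees beyond the fixed price barrier. arXiv:2606.04890, 2026.

\bibitem[GGK+19]{GGK+19}
M.~Gerstgrasser, P.~W. Goldberg, B.~de~Keijzer, P.~Lazos, and A.~Skopalik.
Multi-unit bilateral trade. In \emph{AAAI}, 2019.

\bibitem[HR87]{HR87}
K.~M. Hagerty and W.~P. Rogerson.
Robust trading mechanisms. \emph{Journal of Economic Theory}, 42(1):94--107, 1987.

\bibitem[LQRW26]{LQRW26}
Z.~Liu, Y.~Qin, Z.~Ren, and Z.~Wang.
Second-best bilateral trade is $1/2$ efficient. arXiv:2606.03849, 2026.

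\bibitem[LQW26]{LQW26}
Z.~Liu, Y.~Qin, and Z.~Wang.
Sharp second-best welfare in bilateral and matching markets. arXiv:2609.37366, 2026.

\bibitem[LRW23]{LRW23}
Z.~Liu, Z.~Ren, and Z.~Wang.
Improved approximation ratios of fixed-price mechanisms in bilateral trades. In \emph{STOC}, 2023.

\bibitem[LSD+26]{LSD+26}
T.~Lin, Y.~Shi, K.~Dong, J.~Li, S.~Yu, and H.~Zhang.
The exact welfare guarantee of fixed-price bilateral trade. arXiv:2609.35888, 2026.

\bibitem[MP90]{MP90}
G.~J. Mailath and A.~Postlewaite.
Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies}, 57(3):351--367, 1990.

\bibitem[MS83]{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\bibitem[Mye81]{Mye81}
R.~B. Myerson.
Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

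\bibitem[Roc87]{Roc87}
J.-C. Rochet.
A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16(2):191--200, 1987.

\bibitem[SH17]{SH17}
E.~Segal-Halevi and A.~Hassidim.
Truthful bilateral trade is impossible even with fixed prices. arXiv preprint, 2017.

\end{thebibliography}
\end{document}
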